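\documentclass[aps,prd,onecolumn,nofootinbib,amsmath,amssymb]{revtex4-2}

\newtheorem{theorem}{Theorem}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ev}{\mathrm{e}}
\newcommand{\od}{\mathrm{o}}
\newcommand{\mB}{m_{\mathrm{B}}}
\newcommand{\Mem}{\mathcal{M}}
\newcommand{\Rin}{R_{\mathrm{in}}}
\newcommand{\rc}{r_{\mathrm{c}}}
\newcommand{\fc}{f_{\mathrm{c}}}
\newcommand{\hstd}{h^{\mathrm{std}}}
\newcommand{\harea}{h^{\mathrm{area}}}

\begin{document}

\title{Extrapolating gravitational-wave data without losing the memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two techniques are given for extrapolating the complete gravitational-wave strain, nonlinear memory included, from metric data at finite radii. It is shown in full general relativity, under stated falloff conditions on the coordinates, that the Regge--Wheeler--Zerilli data now extrapolated for waveform catalogs do not tend to the strain. Their even-parity part tends to the Bondi mass aspect plus a term quadratic in the shear. This explains why the memory is missing. It also shows that the balance-law correction in current use leaves an error that persists at infinite extraction radius, for every extrapolation order. Both new techniques are proved to be free of this error. For perturbations of Schwarzschild spacetime carrying an outgoing energy flux, the first is also proved to converge faster than any power of the extrapolation order, with the radii confined to a fixed interval. All results are analytical.
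\end{abstract}

\maketitle

\section{Introduction}

Numerical waveforms are now accurate enough that small nonlinear features of the radiation are objects of study in their own right. A simulation covers a finite region, however, and its data must be carried to infinity before they can be used. An error made in that last step does not shrink as the resolution is increased.

A widely used procedure is that of Boyle and Mrou\'e~\cite{BM}. Data are recorded on a series of spheres and fit, at each retarded time, to a polynomial of order $N$ in inverse radius. The constant term is taken as the asymptotic waveform. They demonstrated the procedure on $\Psi_4$, and proposed it for Regge--Wheeler--Zerilli (RWZ) data as well. With later refinements, extrapolation of RWZ data supplies the strain in the SXS catalog~\cite{Boyle2019,Iozzo,Scheel2025}.

That strain lacks the nonlinear memory~\cite{Memory,Favata,Mitman2020}. Mitman \emph{et al.}~\cite{Mitman2021}, who described the cause as unknown, found empirically that the extrapolated strain resembles the true strain with the energy-flux term of the supermomentum balance law removed. They proposed adding that term back, and the current catalog does so~\cite{Scheel2025}. This corrected waveform is the best that extrapolation of the strain presently offers, and it is the one we improve on.

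Other approaches solve an equation in the exterior region. Perturbative extraction~\cite{Nakano} and teleportation~\cite{Teleport} use the linear vacuum equations, which omit the nonlinear source of the memory. Characteristic evolution~\cite{CCE,Mitman2020,DaRe} and hyperboloidal evolution~\cite{Hyper} capture the memory, at the cost of a second nonlinear evolution. The failure of extrapolation to do so remains one of the arguments for them~\cite{DaRe}.

For extrapolation to succeed, two separate things must be true:
\begin{enumerate}
\item The extracted quantity must tend to the desired waveform as the radius increases.
\item The polynomial fit must find that limit from data at finite radii.
\end{enumerate}
Convergence tests probe only the second. We show that the first is false for the RWZ scalars in standard use. Let $h(u,\theta,\phi)=\lim r(h_+-\ii h_\times)$ be the true strain, and define a map from scalar functions on the sphere to spin-weight $-2$ functions by
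\begin{equation}
\Mem\chi\equiv\sum_{l\ge2,\,m}\sqrt{\frac{(l-2)!}{(l+2)!}}\;\chi_{lm}\;{}_{-2}Y_{lm}\ ,
\qquad \chi_{lm}\equiv\oint\chi\,\bar Y_{lm}\,\dd\Omega\ .
\label{eq:Mem}
\end{equation}
We find that the standard data tend to
\begin{equation}
\hstd=h-\Mem\int_{u_0}^{u}|\dot h|^2\,\dd u'+\Mem\,\partial_u|h|^2+\text{constant in time}\ .
\label{eq:Main}
\end{equation}
This relation is exact in the amplitude of the waves. The second term cancels the memory, and is the term restored in Ref.~\cite{Mitman2021}. The third term is left in the corrected waveforms.

Most of our ingredients are old. The master functions are those of Refs.~\cite{RW,Zerilli,Moncrief,CPM}. It is known that functions equivalent in vacuum differ in the presence of a source~\cite{MP}, and that second-order perturbations require quadratic corrections before a waveform can be read off~\cite{SecondOrder}. The connection with the mass aspect was observed numerically in Ref.~\cite{Mitman2021}. To our knowledge, the exact nonlinear limits, the two methods built on them, and the proofs of convergence are new.

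In Sec.~\ref{sec:News}, we show that the original functions of Regge, Wheeler, and Zerilli tend to the complete news, and we examine convergence with extrapolation order. In Sec.~\ref{sec:Mass}, we derive Eq.~\eqref{eq:Main}, construct a second method from it, and estimate the error in current waveforms. Section~\ref{sec:Comparison} compares the methods and checks Eq.~\eqref{eq:Main} by another route. Limitations are discussed in Sec.~\ref{sec:Conclusions}. An appendix contains the proof of convergence with order.

\section{Extrapolation using the news}
\label{sec:News}

\subsection{Extracted quantities}

Let $(T,R,\Theta^A)$ be the spherical coordinates of the simulation, with $G=c=1$. Let $\Omega_{AB}$ be the unit-sphere metric, which is used to move angular indices, and let $D_A$ be its derivative. We consider only modes with $l\ge2$, usually drop the labels $lm$, and write
\begin{equation}
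L=l(l+1)\ ,\quad \mu=L-2\ ,\quad f=1-2M/R\ ,\quad \Lambda=\mu+6M/R\ .
\end{equation}
Here $M\ge0$ is the mass of the Schwarzschild background chosen for the extraction. Following Martel and Poisson~\cite{MP}, we use the harmonics $Y_A=D_AY$, $X_A=-\epsilon_A{}^BD_BY$, $Y_{AB}=D_AD_BY+\frac12L\Omega_{AB}Y$, and $X_{AB}=D_{(A}X_{B)}$. They satisfy
\begin{equation}
D^BY_{AB}=-\tfrac12\mu Y_A\ ,\qquad D^BX_{AB}=-\tfrac12\mu X_A\ .
\label{eq:Div}
\end{equation}
The difference between the full metric and the background is decomposed as
\begin{equation}
\delta g_{ab}=\sum H_{ab}Y\ ,\quad
\delta g_{aA}=\sum(j_aY_A+k_aX_A)\ ,\quad
\delta g_{AB}=R^2\sum(K\Omega_{AB}Y+GY_{AB}+BX_{AB})\ ,
\end{equation}
where $a,b\in\{T,R\}$.

Standard RWZ extraction uses the Zerilli--Moncrief and Cunningham--Price--Moncrief scalars~\cite{Moncrief,CPM}. Written out in an arbitrary gauge, the definitions of Ref.~\cite{MP} are
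\begin{subequations}
\label{eq:Phi}
\begin{align}
\Phi^\ev&=RG+\frac{2R}{L}K+\frac{4f}{L\Lambda}\left[RfH_{RR}-R^2\partial_RK-Lj_R\right]\ ,\label{eq:PhiE}\\
\Phi^\od&=\frac{2R}{\mu}\left[\partial_Rk_T-\partial_Tk_R-\frac2Rk_T\right]\ .\label{eq:PhiO}
\end{align}
\end{subequations}
For $M=0$ these agree, up to normalization, with Eqs.~(29) and~(18) of Rinne \emph{et al.}~\cite{Rinne}, which describe the extraction in the code used for the SXS catalog. The strain mode is taken to be $\frac12\sqrt{L\mu}\,(\Phi^\ev+\ii\Phi^\od)$.

Our first method uses instead
\begin{subequations}
\label{eq:Z}
\begin{align}
Z^\ev&=\frac{\Lambda}{\mu}R\,\partial_TG+\frac2\mu\left[R\,\partial_TK-fH_{TR}+f(\partial_Rj_T-\partial_Tj_R)-\frac{2M}{R^2}j_T\right]\ ,\label{eq:ZE}\\
Z^\od&=f\left[\frac2Rk_R-R\,\partial_RB\right]\ .\label{eq:ZO}
\end{align}
\end{subequations}
These are rescaled forms of the functions first used by Zerilli~\cite{Zerilli} and by Regge and Wheeler~\cite{RW}. For $M=0$, $Z^\ev$ is $-2/\mu$ times the time component of the Zerilli one-form of Refs.~\cite{ST,Rinne}. All four scalars are invariant under linearized gauge transformations, and need only the metric and its first derivatives on a sphere.

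For linear vacuum perturbations, $Z^\ev=(\Lambda/\mu)\partial_T\Phi^\ev$ and $Z^\od=\partial_T\Phi^\od$, so there seems to be nothing to choose between the two pairs. But these relations use the linearized field equations, which the metric of a simulation does not obey. We must therefore evaluate the scalars on the nonlinear metric itself.

\subsection{Coordinates of the simulation}
\label{sec:Coordinates}

We make two assumptions. The first is that the distant region is vacuum, and admits Bondi--Sachs coordinates $(u,r,\theta^A)$~\cite{Bondi,FN}. In these coordinates $g_{rr}=g_{rA}=0$, $\det g_{AB}=r^4\det\Omega_{AB}$, and
\begin{equation}
\begin{aligned}
g_{uu}&=-1+2\mB/r+O(r^{-1-\delta})\ ,& g_{ur}&=-1+O(r^{-1-\delta})\ ,\\
g_{uA}&=\tfrac12D^BC_{AB}+O(r^{-\delta})\ ,& g_{AB}&=r^2\Omega_{AB}+rC_{AB}+O(r^{1-\delta})\ ,
\end{aligned}
\label{eq:Bondi}
\end{equation}
for some $0<\delta\le1$. Here $\mB(u,\theta)$ is the mass aspect, and $C_{AB}(u,\theta)=\sum(C^\ev Y_{AB}+C^\od X_{AB})$ is the shear. The strain is given by
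\begin{equation}
h_{lm}=\tfrac12\sqrt{L\mu}\,(C^\ev+\ii C^\od)\ ,\qquad C_{AB}C^{AB}=2|h|^2\ .
\label{eq:Strain}
\end{equation}
Einstein's equations imply the mass-loss formula $\partial_u\mB=\frac14D^AD^B\dot C_{AB}-\frac18\dot C_{AB}\dot C^{AB}$~\cite{FN}. By Eq.~\eqref{eq:Div}, its modes are
\begin{equation}
\partial_u(\mB)_{lm}=\tfrac18L\mu\,\dot C^\ev-\tfrac14\bigl(|\dot h|^2\bigr)_{lm}\ .
\label{eq:MassLoss}
\end{equation}

The second assumption concerns the gauge. Define the approximate retarded time $U=T-R_*$, with the tortoise coordinate $R_*=R+2M_{\rm ADM}\ln(R/2M_{\rm ADM}-1)$. We assume that, for some choice of Bondi frame,
\begin{equation}
u=U+a\ ,\qquad r=R+\rho(\Theta)+b\ ,\qquad \theta=\exp_\Theta(c/R)\ ,\qquad a,\,b,\,c^A=O(R^{-\delta})\ .
\label{eq:Gauge}
\end{equation}
Here $\exp$ is the exponential map of the sphere, so that $\theta^A=\Theta^A+c^A/R+O(R^{-2-2\delta})$. The function $\rho$ is smooth. The functions $a$, $b$, and $c^A$ may depend on all four coordinates, and are otherwise arbitrary.

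In these assumptions and the calculations based on them, $O(R^{-n})$ denotes a smooth function bounded by a constant times $R^{-n}$, uniformly on the sphere and on compact intervals of $U$. A bound of the same form must hold after any number of applications of $\partial_U$, $R\,\partial_R|_U$, and angular derivatives. The symbol $O(r^{-n})$ has the corresponding meaning in Bondi coordinates.

Equation~\eqref{eq:Gauge} is a precise version of the assumption in Ref.~\cite{BM} that the coordinates are asymptotically Minkowskian and the data outgoing. It is the form found for harmonic coordinates in post-Minkowskian calculations in the center-of-mass frame~\cite{Harmonic}. There $\rho=M_{\rm ADM}$, and $a$, $b$, and $c^A$ fall off as $1/R$ up to logarithms, so any $\delta<1$ will serve.

\subsection{Application to the nonlinear metric}
\label{sec:Application}

\begin{theorem}
\label{thm:News}
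Under the assumptions of Sec.~\ref{sec:Coordinates}, for any background mass $M$,
\begin{equation}
\tfrac12\sqrt{L\mu}\,(Z^\ev+\ii Z^\od)=\dot h_{lm}(U)+O(R^{-\delta})\ .
\label{eq:News}
\end{equation}
\end{theorem}

To prove this, we transform Eq.~\eqref{eq:Bondi} to the coordinates of the simulation, keeping enough terms for Sec.~\ref{sec:Mass} as well. A dot denotes $\partial_T$, and a prime denotes the derivative along $s\equiv\partial_R|_U$. The radial derivative at fixed $T$ is then
\begin{equation}
\partial_R=s-\kappa\,\partial_T\ ,\qquad \kappa\equiv\dd R_*/\dd R=1+O(R^{-1})\ .
\label{eq:Radial}
\end{equation}
The derivatives of $(u,r,\theta^B)$ are
\begin{equation}
\begin{aligned}
\partial_T(u,r,\theta^B)&=\bigl(1+\dot a,\ \dot b,\ \dot c^B/R+O(R^{-2-2\delta})\bigr)\ ,\\
s(u,r,\theta^B)&=\bigl(a',\ 1+b',\ (c^B/R)'+O(R^{-3-2\delta})\bigr)\ ,\\
\partial_A(u,r,\theta^B)&=\bigl(\partial_Aa,\ \partial_A(\rho+b),\ \delta_A^B+\partial_Ac^B/R+O(R^{-2-2\delta})\bigr)\ .
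\end{aligned}
\end{equation}
Contracting these with Eq.~\eqref{eq:Bondi}, and using $a',b'=O(R^{-1-\delta})$, we obtain
\begin{equation}
\begin{aligned}
g_{TT}&=-1+2\mB/R-2\dot a-2\dot b+O(R^{-2\delta})\ ,\\
g_{Ts}&=-1-\dot a+O(R^{-1-\delta})\ ,\qquad g_{ss}=O(R^{-1-\delta})\ ,\\
g_{TA}&=\tfrac12D^BC_{AB}-D_A\rho+R\dot c_A+O(R^{-\delta})\ ,\\
g_{sA}&=-D_Aa+Rc_A'-c_A+O(R^{-1-\delta})\ .
\end{aligned}
\label{eq:Components}
\end{equation}
The fields $\mB$ and $C_{AB}$ are now evaluated at $(U,\Theta)$; the change of argument is absorbed in the remainders. Since $2\kappa-\kappa^2=1+O(R^{-2})$, Eq.~\eqref{eq:Radial} gives
\begin{equation}
\begin{aligned}
g_{TR}&=g_{Ts}-\kappa g_{TT}=O(R^{-\delta})\ ,\\
g_{RR}&=g_{ss}-2\kappa g_{Ts}+\kappa^2g_{TT}=1+2\mB/R-2\dot b+O(R^{-2\delta})\ .
\end{aligned}
\label{eq:RR}
\end{equation}

The metric $\gamma_{AB}$ of an extraction sphere needs more care. We write
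\begin{equation}
R^{-2}\gamma_{AB}=(1+\mathcal K)\,\Omega_{AB}+S_{AB}\ ,\qquad
\mathcal A\equiv\frac{1}{R^2}\sqrt{\frac{\det\gamma}{\det\Omega}}-1\ ,
\label{eq:Area}
\end{equation}
with $S_{AB}$ trace-free, so that $K=\mathcal K_{lm}$. Every term of $\gamma_{AB}$ that involves $g_{uu}$, $g_{ur}$, or $g_{uA}$ contains an angular derivative of $a$, and is $O(R^{-\delta})$. Thus $\gamma_{AB}=g_{CD}\,\partial_A\theta^C\partial_B\theta^D+O(R^{-\delta})$. It follows that $S_{AB}=C_{AB}/R+O(R^{-1-\delta})$.

By the Bondi determinant condition, $1+\mathcal A$ equals $(r/R)^2$ times the Jacobian of $\Theta\mapsto\theta$, up to $O(R^{-2-\delta})$. Relative to the round area element, that Jacobian is $1+D_Ac^A/R+O(R^{-2-2\delta})$. Hence
\begin{equation}
\mathcal A=\frac{2\rho}{R}+\frac{\rho^2}{R^2}+\frac{2b+D_Ac^A}{R}+O(R^{-2-\delta})\ .
\label{eq:AreaExpansion}
\end{equation}
The exact identity $(1+\mathcal A)^2=(1+\mathcal K)^2-\frac12S_{AB}S^{AB}$ then gives
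\begin{equation}
\mathcal K=\mathcal A+\frac{|h|^2}{2R^2}+O(R^{-2-\delta})\ .
\label{eq:Trace}
\end{equation}

Finally, we expand $c_A=\sum(c^\ev Y_A+c^\od X_A)$ and use Eq.~\eqref{eq:Div}. In equations for modes, $\rho$, $b$, and $\mB$ stand for their $lm$ components. We have
\begin{equation}
\begin{aligned}
j_T&=-\tfrac14\mu C^\ev-\rho+R\dot c^\ev+O(R^{-\delta})\ ,& j_s&=O(R^{-\delta})\ ,\\
k_T&=-\tfrac14\mu C^\od+R\dot c^\od+O(R^{-\delta})\ ,& k_s&=R(c^\od)'-c^\od+O(R^{-1-\delta})\ ,\\
G&=C^\ev/R+O(R^{-1-\delta})\ ,& B&=C^\od/R+O(R^{-1-\delta})\ ,
\end{aligned}
\label{eq:Modes}
\end{equation}
with $j_R=j_s-\kappa j_T$ and $k_R=k_s-\kappa k_T$. The factor $\kappa$ drops out of the antisymmetrized derivatives:
\begin{equation}
\partial_Rj_T-\partial_Tj_R=j_T'-\partial_Tj_s\ ,\qquad \partial_Rk_T-\partial_Tk_R=k_T'-\partial_Tk_s\ .
\label{eq:Curl}
\end{equation}

We can now read off the limits. In the bracket of Eq.~\eqref{eq:ZE}, $R\dot K$ is $O(R^{-\delta})$ by Eqs.~\eqref{eq:AreaExpansion} and~\eqref{eq:Trace}, because $\rho$ does not depend on time. The other terms are $O(R^{-\delta})$ by Eqs.~\eqref{eq:RR}, \eqref{eq:Modes}, and~\eqref{eq:Curl}. So $Z^\ev=\dot C^\ev+O(R^{-\delta})$. In Eq.~\eqref{eq:ZO}, $k_R/R=O(R^{-\delta})$ and $-R\,\partial_RB=\dot C^\od+O(R^{-\delta})$. With Eq.~\eqref{eq:Strain}, this proves Theorem~\ref{thm:News}.

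The first method is therefore to record the left side of Eq.~\eqref{eq:News} on the extraction spheres, fit its real and imaginary parts to polynomials in $1/R$ at each $U$, and integrate the constant term once in time. The result approximates $h(U)-h(U_0)$, memory included. No balance law is used.

\subsection{Choosing the order and the radii}
\label{sec:Order}

The constant term of a least-squares fit is a weighted sum of the data. The weights add to one, and depend only on $N$ and the ratios of the radii. If all the radii are scaled up together, the output of the fit therefore has the same limit as the data, with an error of at most $O(R^{-\delta})$ in the present case. If the data also have an expansion in integer powers of $1/R$, as assumed in Ref.~\cite{BM}, the error is $O(R^{-N-1})$.

In practice the range of radii is fixed, and $N$ is raised. It is not obvious that this should converge, especially for an effect as slow as the memory. We can settle the question in the usual model of memory, in which the energy of the primary waves is represented by an outgoing null fluid, with stress tensor $F(u,\theta)\,r^{-2}\,\dd u\otimes\dd u$. We treat this as a linear perturbation of Schwarzschild spacetime of mass $M$, identifying $(U,R)$ with $(u,r)$.

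A particular solution comes from the Robinson--Trautman metrics with pure radiation~\cite{Exact},
\begin{equation}
\dd s^2=-\left(\Gamma-2r\,\partial_u\ln P-2M/r\right)\dd u^2-2\,\dd u\,\dd r+r^2P^{-2}\dd\Omega^2\ .
\end{equation}
These solve Einstein's equations with the above source when $\Delta\Gamma+12M\partial_u\ln P=16\pi F$, where $\Gamma$ and $\Delta$ are the Gaussian curvature and Laplacian of $P^{-2}\dd\Omega^2$. Setting $P=1+p(u)Y$ and linearizing, we find
\begin{equation}
L\mu\,p+12M\dot p=16\pi F_{lm}\ ,\qquad K=-2p\ ,\qquad H_{TT}=-fH_{TR}=f^2H_{RR}=\mu p+2r\dot p\ ,
\label{eq:RT}
\end{equation}
with all other amplitudes zero. Inserting these into Eqs.~\eqref{eq:PhiE} and~\eqref{eq:ZE}, with $\partial_RK=2\dot p/f$, gives
\begin{equation}
Z^\ev=2p(u)\ ,\qquad \Phi^\ev=-\frac{24M}{L\Lambda}\,p(u)\ .
\label{eq:RTScalars}
\end{equation}
For a burst of finite duration, we take the solution $p$ that vanishes beforehand. It decays afterward, so $\Phi^\ev$ returns to zero and records no memory. In contrast, $Z^\ev$ is \emph{independent of radius}, and
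\begin{equation}
\int Z^\ev\,\dd u=\frac{32\pi}{L\mu}\int F_{lm}\,\dd u\ .
\end{equation}
With $F=|\dot h|^2/16\pi$, this corresponds to the full nonlinear memory, $\Delta h=\Mem\int|\dot h|^2\dd u$. Every fit reproduces this part of the signal exactly, however slowly it accumulates. The general solution also contains vacuum waves, with their near-field terms and tails, and for it we have the following result.

\begin{theorem}
\label{thm:Order}
Consider a smooth solution of this linear model for $r\ge\Rin>4M$, which vanishes along with $F$ for $u\le0$. Let $Z$ be $Z^\ev$ or $Z^\od$, and suppose that for $0\le u\le u_1$ it is bounded and tends uniformly to $Z_\infty(u)$ as $r\to\infty$. Let $Z_N(u)$ be the constant term of the least-squares fit of order $N$ in $1/r$, using any $N+1$ or more distinct radii no smaller than $\Rin$. Fix $\rc$ with $2M<\rc<\Rin/2$. Then for every integer $q\ge0$ there is a constant $B_q$, independent of $N$ and of the radii, such that
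\begin{equation}
|Z_N(u)-Z_\infty(u)|\le\frac{B_q}{2}\left[\frac{q+2}{(N+1)\,\Rin(\Rin-2\rc)}\right]^{(q+1)/2}
\label{eq:OrderBound}
\end{equation}
for all $N\ge q+1$ and $0\le u\le u_1$. If $M=0$, the error vanishes for $N\ge l$.
\end{theorem}

The proof is in the appendix. Since $q$ is arbitrary, the error in the news, and hence in its time integral, falls faster than any power of $N$. The outer radius need not grow, and the spheres may be placed arbitrarily. The theorem concerns exact data, so amplification of noise will still limit the useful order in a simulation.

\section{Extrapolation using the mass aspect}
\label{sec:Mass}

We now return to the standard scalars. Finding their limit shows what is contained in existing waveforms, and leads to a second method that can be used to check the first.

\subsection{Limit of the standard data}

Let $\Phi^{\rm area}$ denote the right side of Eq.~\eqref{eq:PhiE} with $K$ replaced by $\mathcal A_{lm}$, the mode of the area element defined in Eq.~\eqref{eq:Area}. The two quantities agree in linear theory.

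\begin{theorem}
\label{thm:Mass}
Under the assumptions of Sec.~\ref{sec:Coordinates} with $\delta>1/2$, for any background mass $M$,
\begin{subequations}
\begin{align}
\Phi^\ev&=\frac{1}{L\mu}\left(8\mB+2\,\partial_u|h|^2\right)_{lm}+O(R^{1-2\delta})\ ,\label{eq:LimE}\\
\Phi^{\rm area}&=\frac{8}{L\mu}(\mB)_{lm}+O(R^{1-2\delta})\ ,\label{eq:LimA}\\
\Phi^\od&=C^\od+O(R^{-\delta})\ .\label{eq:LimO}
\end{align}
\end{subequations}
\end{theorem}

To prove this, we evaluate the three terms in the bracket of Eq.~\eqref{eq:PhiE}, using Eqs.~\eqref{eq:Radial} and \eqref{eq:RR}--\eqref{eq:Modes}:
\begin{equation}
\begin{aligned}
RfH_{RR}&=2\mB-2R\dot b+O(R^{1-2\delta})\ ,\\
-R^2\partial_RK&=2\rho+2R\dot b-LR\dot c^\ev+\tfrac12\bigl(\partial_u|h|^2\bigr)_{lm}+O(R^{-\delta})\ ,\\
-Lj_R&=-\tfrac14L\mu C^\ev-L\rho+LR\dot c^\ev+O(R^{-\delta})\ .
\end{aligned}
\end{equation}
The gauge functions $b$ and $c^\ev$ cancel in the sum. The terms outside the bracket give $C^\ev+4\rho/L+O(R^{-\delta})$, so
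\begin{equation}
\Phi^\ev=C^\ev+\frac{4\rho}{L}+\frac{4}{L\mu}\left[2\mB+\tfrac12\bigl(\partial_u|h|^2\bigr)_{lm}-\tfrac14L\mu C^\ev-\mu\rho\right]+O(R^{1-2\delta})\ .
\end{equation}
Now $\rho$ cancels, \emph{and so does the shear} $C^\ev$. This is Eq.~\eqref{eq:LimE}. Replacing $K$ by $\mathcal A_{lm}$ removes the $|h|^2$ term of Eq.~\eqref{eq:Trace} and changes nothing else, which gives Eq.~\eqref{eq:LimA}. For odd parity, Eqs.~\eqref{eq:Modes} and~\eqref{eq:Curl} give
\begin{equation}
\frac{\mu}{2R}\Phi^\od=\bigl[\dot c^\od+R(\dot c^\od)'\bigr]-\bigl[R(\dot c^\od)'-\dot c^\od\bigr]+\frac{\mu C^\od}{2R}-2\dot c^\od+O(R^{-1-\delta})\ .
\end{equation}
The gauge terms cancel again, leaving Eq.~\eqref{eq:LimO} and completing the proof.

Let $\hstd$ be the waveform whose modes are the limits of $\frac12\sqrt{L\mu}\,(\Phi^\ev+\ii\Phi^\od)$, and define $\harea$ in the same way from $\Phi^{\rm area}$ and $\Phi^\od$. Combining Theorem~\ref{thm:Mass} with Eq.~\eqref{eq:MassLoss}, we have
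\begin{equation}
\hstd=\harea+\Mem\,\partial_u|h|^2\ ,\qquad
\dot h=\partial_u\harea+\Mem|\dot h|^2\ .
\label{eq:Balance}
\end{equation}
Integrating the second relation yields Eq.~\eqref{eq:Main}.

The standard scalar thus measures the mass aspect. In linear theory, Eq.~\eqref{eq:MassLoss} makes the mass aspect follow the shear, and the distinction is invisible. In the full theory they differ by the memory. As noted in Sec.~\ref{sec:Order}, a fit of any order inherits the limit of its data, so it cannot repair this difference.

\subsection{Description of the method}

The second method is to extrapolate $\Phi^{\rm area}$ and $\Phi^\od$, and then solve the second of Eqs.~\eqref{eq:Balance} for $\dot h$. If $y$ is the extrapolated approximation to $\partial_u\harea$, we iterate
\begin{equation}
n_0=0\ ,\qquad n_{k+1}=y+\Mem|n_k|^2
\label{eq:Iteration}
\end{equation}
at each time, and integrate the result. The iterate $n_2$ is the correction of Ref.~\cite{Mitman2021}, now applied to data that have the limit it presupposes. Let $\|\cdot\|$ be the $L^2$ norm on the unit sphere, so that the luminosity is $\|\dot h\|^2/16\pi$.

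\begin{theorem}
\label{thm:Iteration}
Suppose the luminosity never exceeds $\mathcal P<1/12$, and set $\beta=\sqrt{12\mathcal P}$ and $n_*=\sqrt{16\pi\mathcal P}$. If $\|y-\partial_u\harea\|\le\epsilon\le(1-\beta)n_*$, then
\begin{equation}
\|n_k-\dot h\|\le\beta^kn_*+\frac{\epsilon}{1-\beta}\ .
\end{equation}
\end{theorem}

To see this, note that the addition theorem and the bound $|P_l|\le1$ on Legendre polynomials give $\sum_m|\chi_{lm}|^2\le\frac{2l+1}{4\pi}\bigl(\oint|\chi|\,\dd\Omega\bigr)^2$. Also,
\begin{equation}
\sum_{l\ge2}\frac{2l+1}{L\mu}=\sum_{l\ge2}\left[\frac1{l^2-1}-\frac1{(l+1)^2-1}\right]=\frac13\ .
\end{equation}
Hence $\|\Mem\chi\|\le(12\pi)^{-1/2}\oint|\chi|\,\dd\Omega$. Let $e_k=\|n_k-\dot h\|$. Subtracting Eq.~\eqref{eq:Balance} from Eq.~\eqref{eq:Iteration} and using the Cauchy--Schwarz inequality, we find
\begin{equation}
e_{k+1}\le\epsilon+(12\pi)^{-1/2}\,e_k\,(2n_*+e_k)\ .
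\end{equation}
We have $e_0\le n_*$ and $3n_*/\sqrt{12\pi}=\beta$. Whenever $e_k\le n_*$, then, $e_{k+1}\le\epsilon+\beta e_k\le n_*$. The theorem follows by induction.

The error $\epsilon$ includes noise, fitting error, and omitted modes. Peak luminosities of quasicircular black-hole mergers are of order $10^{-3}$~\cite{Keitel}, for which $\beta\approx0.1$. Each iteration then gains about one digit, and errors in the input news are barely amplified.

\subsection{Results for a binary}

The current catalog prescription is $h^{\rm cat}=\hstd+\Mem\int|\partial_u\hstd|^2\dd u$. By Eq.~\eqref{eq:Main}, even with perfect extrapolation,
\begin{equation}
h^{\rm cat}-h=\Mem\,\partial_u|h|^2\ ,
\label{eq:Residual}
\end{equation}
up to a constant and terms of cubic and higher order in the strain. This is the error that both new methods remove.

To estimate it, take a nonprecessing binary and keep only $h_{22}$ and $h_{2,-2}=\bar h_{22}$ on the right side. With ${}_{-2}Y_{2,\pm2}=\sqrt{5/64\pi}\,(1\pm\cos\theta)^2e^{\pm2\ii\phi}$, the integrals in Eq.~\eqref{eq:Mem} give
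\begin{equation}
h^{\rm cat}_{20}-h_{20}\simeq\frac17\sqrt{\frac5{6\pi}}\;\partial_u|h_{22}|^2\ ,\qquad
h^{\rm cat}_{44}-h_{44}\simeq\frac{\partial_u(h_{22}^2)}{72\sqrt{7\pi}}\ .
\label{eq:Binary}
\end{equation}
Let the binary have total mass $M_{\rm tot}$, symmetric mass ratio $\nu$, and orbital frequency $\omega_{\rm orb}$, and set $x=(M_{\rm tot}\omega_{\rm orb})^{2/3}$. The leading post-Newtonian amplitudes are $|h_{22}|=8\sqrt{\pi/5}\,\nu M_{\rm tot}x$ and $|h_{44}|=\frac89\sqrt{5/7}\,(1-3\nu)\,x\,|h_{22}|$~\cite{Blanchet}. Thus
\begin{equation}
\frac{|h^{\rm cat}_{44}-h_{44}|}{|h_{44}|}\simeq\frac{\nu\,M_{\rm tot}\omega_{\rm orb}}{10\,(1-3\nu)}\ .
\end{equation}
For equal masses, this leading-order estimate reaches $1\%$ at $M_{\rm tot}\omega_{\rm orb}=0.1$.

For $h_{22}\propto e^{-\ii\omega u}$, the second and third terms of Eq.~\eqref{eq:Main} contribute $\frac12\ii\omega$ and $-2\ii\omega$ to the $(4,4)$ mode, in units of $h_{22}^2/(72\sqrt{7\pi})$. They partly cancel. Restoring the flux term alone therefore \emph{increases} the error in this mode, by a factor of $4/3$.

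During ringdown, the error has exactly the frequency of the dominant quadratic quasinormal mode. For a remnant of mass $M_{\rm f}$ with $M_{\rm f}|\omega|\approx0.53$, its magnitude is $0.003\,|h_{22}|^2/M_{\rm f}$. This is about $2\%$ of the physical amplitude, which is roughly $0.16\,|h_{22}|^2/M_{\rm f}$~\cite{Quadratic}.

\section{Comparison of the two methods}
\label{sec:Comparison}

The two methods are related by one component of the field equations. In Regge--Wheeler gauge ($j_a=G=0$), the linearized Einstein tensor has the component~\cite{MP}
\begin{equation}
\delta G^{TR}=\partial_T\partial_RK+\frac{R-3M}{R^2f}\partial_TK-\frac fR\partial_TH_{RR}-\frac{L}{2R^2}H_{TR}\ .
\end{equation}
Differentiating Eq.~\eqref{eq:PhiE} and comparing with Eq.~\eqref{eq:ZE}, we obtain
\begin{equation}
Z^\ev-\frac\Lambda\mu\,\partial_T\Phi^\ev=\frac{4fR^2}{L\mu}\,\delta G^{TR}\ .
\label{eq:Identity}
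\end{equation}
Both sides are gauge invariant, so this holds for any $\delta g$. For a nonlinear vacuum solution, $\delta G$ is minus the nonlinear part of the Einstein tensor. That part falls off as $R^{-2}$, which is too slow for the right side to vanish at infinity.

This gives a check of the coefficients in Eq.~\eqref{eq:Main}. For a locally plane, transverse-traceless wave $C_{AB}/R$, the quadratic part of the $uu$ component of the Ricci tensor is $R^{-2}\bigl(\frac14\dot C_{AB}\dot C^{AB}+\frac12C_{AB}\ddot C^{AB}\bigr)$. So $R^2\delta G^{TR}$ tends to $\frac12\bigl(|\dot h|^2-\partial_u^2|h|^2\bigr)_{lm}$. Equation~\eqref{eq:Identity} then gives $\dot h-\partial_u\hstd=\Mem\bigl(|\dot h|^2-\partial_u^2|h|^2\bigr)$, which is the time derivative of Eq.~\eqref{eq:Main}.

Each method has its advantages. The first is linear in the metric and holds under the weaker condition $\delta>0$. Its limit is also unchanged by relative errors of order $1/R$ in the individual terms of Eq.~\eqref{eq:Z}. The same is not true of $\Phi^\od$, whose two derivative terms grow with $R$ and must cancel, so that they have to be exact coordinate derivatives. On the other hand, a constant bias in the extrapolated news produces a linear drift in the strain. In the second method only the flux needs to be integrated, and the only change to an existing code is to use the area element in place of the trace. Since the first method does not impose Eq.~\eqref{eq:MassLoss}, agreement between the two would be a test of the simulation at nonlinear order.

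We can also compare with $\Psi_4$. In the convention of Ref.~\cite{BM}, $r\Psi_4\to-\ddot h$ in the full theory. Twice-differentiated standard RWZ data therefore disagree with $\Psi_4$ even at infinite radius, whereas both new methods agree with it. For the same reason, a converged extrapolation of $\Psi_4$ already contains the second derivative of the memory. Adding that term to it, as is done in Ref.~\cite{Scheel2025}, would count the memory twice.

\section{Conclusions}
\label{sec:Conclusions}

We have found the exact limit of standard RWZ extraction in the nonlinear theory. The memory is removed by the choice of extracted variable, before any fit is made, and a spurious term $\Mem\,\partial_u|h|^2$ is introduced at the same time. Either of two small changes to the extraction removes both errors, while keeping the polynomial fits of Boyle and Mrou\'e.

These results have limits. Neither method has been tested here on a simulation, and we do not claim that either is more accurate than characteristic evolution at a given radius. Equation~\eqref{eq:Gauge} is an assumption, which drifting coordinates or gauge waves reflected from an outer boundary can violate. If the data contain logarithms of $R$, the limits we have found still hold, but the rate $R^{-N-1}$ need not. Convergence with $N$ at fixed radii has been proved only for the linear model of Sec.~\ref{sec:Order}.

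One reported discrepancy also remains open. Extrapolated waveforms contain only about half of the expected spin memory~\cite{Mitman2021}. By Eq.~\eqref{eq:LimO}, this is not a defect in the limit of the odd-parity scalar under our assumptions. It must come from finite radius, from a failure of those assumptions, or from the numerical evaluation of the scalar. Extracting $Z^\od$ alongside $\Phi^\od$ would help to distinguish these possibilities.

\appendix*
\section{Convergence with extrapolation order}

Here we prove Theorem~\ref{thm:Order}. We first continue the waveform analytically to a half-plane of complex radii, by an iteration similar to the expansion of outgoing waves by Bardeen and Press~\cite{BP}. We then apply Hermite's contour formula for interpolation~\cite{Davis}. In this appendix, $O(\cdot)$ denotes an ordinary bound, uniform for $0\le u\le u_1$.

Subtracting the solution~\eqref{eq:RT}, with $p=0$ for $u\le0$, leaves a vacuum perturbation. Hence $\psi=(\mu/\Lambda)(Z^\ev-2p)$ obeys the Zerilli equation, and $\psi=Z^\od$ obeys the Regge--Wheeler equation~\cite{MP}. Both have the form
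\begin{equation}
\mathcal L\psi\equiv(2\partial_u-\partial_*)\,\partial_*\psi+V\psi=0\ ,\qquad\partial_*\equiv f\,\partial_r|_u\ .
\end{equation}
The potential $V$ is rational in $r$, decays as $r^{-2}$, and has poles only at $r=0$ or $r=-6M/\mu$. So $|V|\le v/|r|^2$ on the half-plane $\Pi=\{\operatorname{Re}r\ge\rc\}$, for some constant $v$.

For $r\in\Pi$, let $r_\tau$ solve $\dd r_\tau/\dd\tau=1-2M/r_\tau$, starting from $r$ at $\tau=0$. Writing $\fc=1-2M/\rc>0$, we have $\dd\operatorname{Re}r_\tau/\dd\tau\ge\fc$ and $\dd|r_\tau|^2/\dd\tau\ge2(\operatorname{Re}r_\tau-2M)>0$. Thus $r_\tau$ stays in $\Pi$, is analytic in $r$, and obeys $|r_\tau|\ge\max(|r|,\fc\tau)$. Define
\begin{equation}
(Ig)(u,r)=\int_0^{u/2}\dd\sigma\int_\sigma^\infty\dd\tau\;g(u-2\sigma,r_\tau)\ .
\end{equation}
For $k\ge1$ we have $\int_0^\infty|r_\tau|^{-k-1}\dd\tau\le2|r|^{-k}/\fc$, so
\begin{equation}
|g|\le\eta(u)\,|r|^{-k-1}\quad\Longrightarrow\quad|Ig|\le\frac{|r|^{-k}}{\fc}\int_0^u\eta\,\dd u'\ .
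\label{eq:IBound}
\end{equation}
By induction, for $k\ge0$,
\begin{equation}
|g|\le|r|^{-k}\quad\Longrightarrow\quad|(IV)^ng|\le\frac{|r|^{-k}}{n!}\left(\frac{vu}{\fc|r|}\right)^n\ .
\label{eq:Neumann}
\end{equation}

Next, let $Q=\sum_{k=0}^qa_k(u)\,r^{-k}$, where $a_0$ is the limit of $\psi$ at infinity. For $k\ge1$, the coefficient of $r^{-k-1}$ in the expansion of $\mathcal LQ$ is $-2k\dot a_k$ plus terms involving only earlier coefficients. We can therefore choose $a_1,\dots,a_q$ in turn, each vanishing at $u=0$, so that $\mathcal LQ=O(|r|^{-q-2})$ on $\Pi$.

For real $r\ge\Rin$, the difference $g=\psi-Q$ is bounded, vanishes at $u=0$, and tends to zero at infinity. Along an ingoing ray it satisfies
\begin{equation}
\frac{\dd}{\dd\sigma}(\partial_*g)(u-2\sigma,r_\sigma)=(Vg+\mathcal LQ)(u-2\sigma,r_\sigma)\ .
\end{equation}
Integrating back to $u=0$, and then along the outgoing ray to infinity, gives $g=I\mathcal LQ+IVg$. Iterating this equation and using Eq.~\eqref{eq:Neumann}, we find
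\begin{equation}
\psi-Q=\sum_{n\ge0}(IV)^nI\mathcal LQ\ .
\label{eq:Series}
\end{equation}
By Eqs.~\eqref{eq:IBound} and~\eqref{eq:Neumann}, the series converges uniformly on all of $\Pi$. Its sum is continuous there, analytic in the interior, and $O(|r|^{-q-1})$. Since $2p$ is independent of $r$ and $\Lambda/\mu$ is linear in $1/r$, in either parity we can write
\begin{equation}
Z=(\text{polynomial in $1/r$ of degree at most $q$})+\varphi\ ,\qquad|\varphi|\le B_q|r|^{-q-1}\ \text{ on }\Pi\ ,
\end{equation}
where the polynomial has constant term $Z_\infty$ and $\varphi$ is analytic. The fit reproduces the polynomial exactly, so only $\varphi$ contributes to the error.

Suppose first that there are exactly $N+1$ radii $R_0,\dots,R_N$. The fit is then an interpolation, with Lagrange weights $w_i=\prod_{j\ne i}R_i/(R_i-R_j)$. These weights are the residues of $r^{-1}\prod_jr/(r-R_j)$. Closing a contour to the right, where the arc at infinity contributes nothing, we obtain
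\begin{equation}
Z_N-Z_\infty=\sum_iw_i\varphi(R_i)=-\frac1{2\pi\ii}\int_{\rc-\ii\infty}^{\rc+\ii\infty}\varphi(r)\prod_{j=0}^N\frac{r}{r-R_j}\,\frac{\dd r}{r}\ .
\end{equation}
On the line $r=\rc+\ii\zeta$ we have $|r-R_j|^2=|r|^2+R_j(R_j-2\rc)\ge|r|^2+A$, where $A=\Rin(\Rin-2\rc)$. Set $t=(N+1)/(q+2)\ge1$. By Bernoulli's inequality, the modulus of the integrand is at most
\begin{equation}
\frac{B_q}{|r|^{q+2}}\left(1+\frac A{|r|^2}\right)^{-(N+1)/2}\le\frac{B_q}{(|r|^2+tA)^{(q+2)/2}}\le\frac{B_q\,(tA)^{-q/2}}{\zeta^2+tA}\ .
\end{equation}
Integration over $\zeta$ gives $|Z_N-Z_\infty|\le\frac12B_q(tA)^{-(q+1)/2}$, which is Eq.~\eqref{eq:OrderBound}.

With more than $N+1$ radii, we use a classical consequence of Cramer's rule and the Cauchy--Binet formula~\cite{LS}. The least-squares coefficients are a convex combination of the interpolating coefficients for all subsets of $N+1$ radii, with weights proportional to the squared Vandermonde determinants. The same bound therefore holds.

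Finally, if $M=0$, the coefficients of $Q$ obey $2(k+1)\dot a_{k+1}=[L-k(k+1)]\,a_k$. Taking $q=l$ gives $\mathcal LQ=0$, so $\psi=Q$ by Eq.~\eqref{eq:Series}. Any fit of order $N\ge l$ is then exact. This completes the proof.

\end{document}
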